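\documentclass[a4paper,12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\ol}{\overline}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Sys}{\mathcal{S}}
\newcommand{\Cau}{\mathcal{C}}
\newcommand{\Jet}{\mathcal{J}}
\newcommand{\loc}{\textup{loc}}
\newcommand{\tp}{^{\textup{T}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Log}{Log}
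\DeclareMathOperator{\id}{id}

\title{\LARGE Calder\'on's problem in the plane without symmetry:\\
measurable coefficients and local data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\footnotesize
\textbf{Abstract}. In two dimensions, boundary measurements determine a
symmetric conductivity up to a change of variables, even if it is merely
bounded and measurable. We solve the corresponding problem for two classes of
equations that lack this symmetry: equations in non-divergence form, and
conductivity equations with a non-symmetric matrix. The coefficients are real,
bounded, measurable, and uniformly elliptic, the domain is simply connected,
and the data are confined to an arbitrarily short boundary arc. We prove that
the data determine the equation up to a change of variables fixing the arc.
For a non-divergence operator without drift, and for an isotropic conductor
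with Hall effect, this change of variables is the identity. The results follow
from a uniqueness theorem for general real first order elliptic systems with
two unknowns. Its proof uses exponential solutions that satisfy the condition
on the inaccessible boundary exactly and have no zeros in the interior.
\end{abstract}

\section{Introduction}

\emph{Calder\'on's problem} \cite{Calderon} asks whether the coefficients of
an elliptic equation can be found from the Cauchy data of its solutions. In
its original form the unknown is the electrical conductivity of a body, and
the operator is symmetric. This symmetry is absent from several natural
models. A magnetic field adds an antisymmetric part to the conductivity
through the \emph{Hall effect}, and the generator of a diffusion process is in
general an operator in \emph{non-divergence form}. In heterogeneous media the
coefficients need not be continuous, and often only a small part of the
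boundary is accessible.

The two equations that we study in a domain $\Omega\subset\R^2$ are
\begin{align}
\nabla\cdot(\sigma\nabla u)&=0, \label{eq:div}\\
Lu=\tr(aD^2u)+b\cdot\nabla u&=0. \label{eq:nondiv}
\end{align}
The coefficients are real, bounded, and measurable, $\sigma$ and $a$ are
uniformly elliptic, and $\sigma$ may be non-symmetric. The \emph{local data}
on an arc $\Gamma\subset\partial\Omega$ are the Cauchy data on $\Gamma$ of the
solutions that vanish on the rest of the boundary.

For scalar $\sigma$ and data on all of $\partial\Omega$, uniqueness was proved
under Sobolev regularity by Nachman \cite{Nachman} and by Brown and Uhlmann
\cite{BU}, and for measurable coefficients by Astala and P\"aiv\"arinta
\cite{AP}. Symmetric matrices are reduced to scalars by isothermal coordinates
\cite{Sylvester,ALP}. Local data were treated for regular coefficients by
Imanuvilov, Uhlmann, and Yamamoto \cite{IUY10}, and the local conductivity
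problem is also the subject of the recent preprint \cite{Local}. Beyond the
symmetric case, Cheng and Yamamoto \cite{CY} determine the drift in
$\Delta+b\cdot\nabla$ from full data, general second order operators with
smooth principal part are studied with local data in \cite{IUY12}, and systems
of Dirac type are considered in \cite{AGTU}. Smooth operators of the form
\eqref{eq:nondiv} also occur in the work of Liimatainen and Lin \cite{LL} on
the Monge--Amp\`ere equation. In these works the lack of symmetry is placed in
lower order terms. Doing so for \eqref{eq:div} or \eqref{eq:nondiv} requires
derivatives of $\sigma$ or $a$. We are not aware of an earlier uniqueness
theorem for \eqref{eq:nondiv} with measurable $a$, even with full data, or for
\eqref{eq:div} with measurable non-symmetric $\sigma$ and local data.

Our approach is easiest to see for the Cauchy--Riemann equations in the upper
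half-plane. For $k\in\C$ and $(c_0,c_1)\in\R^2\setminus\{0\}$, consider
\begin{equation}\label{eq:phase}
(c_0+c_1z)\,e^{p_k(z)},\qquad p_k(z)=\frac{k}{z-i}+\frac{\bar k}{z+i}.
\end{equation}
These functions are real on the real axis. Each has at most one zero, and that
zero must be real, since non-real zeros would come in conjugate pairs. This
count is topological, so it persists when measurable coefficients are
introduced. The resulting solutions therefore have logarithms in the interior.
For large $k$ the logarithms separate points, and in $k$ they satisfy a
differential equation that can be read off from the data.

The main result, Theorem~\ref{thm:main}, says that local data determine a real
first order elliptic system up to a change of variables and a linear change of
the unknown. Theorem~\ref{thm:div} and Theorem~\ref{thm:nondiv} deduce that
\eqref{eq:div} and \eqref{eq:nondiv} are determined up to a change of
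variables alone. In particular, both $\gamma$ and $h$ are determined in a Hall
conductivity $\gamma I+hJ$, and an equation $\tr(aD^2u)=0$ is determined with
no change of variables at all.

The overall scheme is that of Astala and P\"aiv\"arinta \cite{AP}: asymptotics
with a subexponential error, a $\dbar$-equation in $k$, and a comparison of
logarithms by the argument principle. Reflection in the inaccessible boundary
was used by Isakov \cite{Isakov}, and holomorphic phases that are real there
appear in \cite{IUY10}. What we add is the zero-free family modelled on
\eqref{eq:phase}, a short proof of the asymptotics that allows lower order
terms, and the removal of the matrix gauge for \eqref{eq:nondiv}. We claim no
novelty for symmetric $\sigma$.

Section~\ref{sec:systems} introduces first order systems and reduces the
geometry to a half-disc. Section~\ref{sec:main} constructs the exponential
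solutions and proves Theorem~\ref{thm:main}. The second order equations are
treated in Section~\ref{sec:second}.

\subsection{Notational remarks}

We identify $\R^2$ with $\C$. The upper half-plane is $\HH$, the Wirtinger
derivatives are $\partial$ and $\dbar$, and $J$ is the matrix of
multiplication by $i$. A map $f\in W^{1,2}_\loc$ is \emph{quasiregular} if
$\abs{\dbar f}\le\kappa\abs{\partial f}$ a.e.\ for some $\kappa<1$, or
equivalently if $\abs{Df}^2\le K\det Df$ for some $K$. A quasiregular
homeomorphism is \emph{quasiconformal}. We use the following standard facts,
for which we refer to \cite{AIM}.
\begin{enumerate}[(i)]
\item Let $Q$ be compact and $\abs{\mu}\le\kappa\mathbf{1}_Q$. The equation
$\dbar\psi=\mu\,\partial\psi$ has a unique \emph{principal solution}, that is,
a quasiconformal homeomorphism of $\C$ with $\psi(z)=z+O(1/z)$. Every
$W^{1,2}_\loc$ solution on an open set is a holomorphic function of $\psi$.
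For fixed $\kappa$ and $Q$, the principal solutions are bounded in
$W^{1,2}_\loc$, and any sequence of them has a subsequence converging
uniformly to a homeomorphism.
\item A quasiconformal map and its inverse preserve null sets, have positive
Jacobian a.e., and belong to $W^{1,p}_\loc$ for some $p>2$. Composition with
them preserves $W^{1,2}_\loc$ and obeys the chain rule.
\item Let $2<p<\infty$. The Cauchy transform $\mathsf{C}\omega$ of
$\omega\in L^p(Q)$ is continuous and $O(1/z)$ at infinity, and $\mathsf{C}$ is
compact on $L^p(Q)$. We have $\dbar\mathsf{C}\omega=\omega$ and
$\partial\mathsf{C}\omega=\mathsf{S}\omega$, where the norm of the Beurling
transform $\mathsf{S}$ on $L^p(\C)$ tends to $1$ as $p\to2$.
\end{enumerate}

\section{Elliptic systems with measurable coefficients}\label{sec:systems}

This section sets up a first order model that contains both \eqref{eq:div} and
\eqref{eq:nondiv}, and collects the properties of its solutions that are
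needed later.

\subsection{The model and the local data}\label{sec:model}

Throughout, $\Omega$ is a bounded simply connected Lipschitz domain, and
$\Gamma\subset\partial\Omega$ is a non-empty open arc with distinct endpoints.

\begin{definition}[Elliptic system]\label{def:system}
An \emph{elliptic system} $\Sys$ is an equation
\begin{equation}\label{eq:system}
\dbar f=\mu\,\partial f+\nu\,\ol{\partial f}+Af+B\bar f
\end{equation}
with bounded measurable complex coefficients such that
$\abs{\mu}+\abs{\nu}\le\kappa<1$. Solutions are taken in $W^{1,2}_\loc$, and
they form a real vector space. The \emph{local data} of a system in $\Omega$
are
\begin{equation*}
\Cau(\Sys)=\{f|_\Gamma : f\in W^{1,2}(\Omega)\text{ solves }\Sys,\
\im f=0\text{ on }\partial\Omega\setminus\Gamma\}.
\end{equation*}
\end{definition}

\begin{remark}[Related to Definition~\ref{def:system}]\label{rem:system}
\leavevmode
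\begin{enumerate}[(i)]
\item In real notation \eqref{eq:system} reads $Df\in E(z)+\Theta(z)f$. Here
$\Theta(z):\R^2\to\R^{2\times2}$ is linear and uniformly bounded, and $E(z)$
is a two-dimensional space of matrices $T$ with $\abs{T}^2\le K\det T$.
Conversely, such a space is the graph of a real-linear map
$\partial f\mapsto\dbar f$ of norm at most $\kappa(K)<1$, and the norm of
$w\mapsto\mu w+\nu\bar w$ is $\abs{\mu}+\abs{\nu}$. Hence every measurable
inclusion of this type is an elliptic system. We write
\begin{equation*}
\Jet(z)=\{(y,T)\in\R^2\times\R^{2\times2} : T\in E(z)+\Theta(z)y\}
\end{equation*}
for the four-dimensional space of \emph{jets} $(f,Df)$ permitted by the
equation.
\item If $Z$ is quasiconformal, then $f\circ Z^{-1}$ solves the inclusion
obtained by multiplying $E$ and $\Theta$ by $(DZ)^{-1}$ from the right. This
has the form \eqref{eq:system}, with a new $\kappa<1$ and with lower order
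coefficients bounded by a multiple of $\abs{D(Z^{-1})}$. In particular,
orientation preserving bi-Lipschitz maps take elliptic systems to elliptic
systems.
\item A matrix in $E(z)$ is determined by its first row. Thus, for $f=u+iv$,
the condition $Df\in E$ means that
\begin{equation}\label{eq:conjugate}
\nabla v=J\sigma\nabla u
\end{equation}
for a unique matrix $\sigma(z)$. Since then
$\det Df=\nabla u\cdot\sigma\nabla u$, the bound $\abs{T}^2\le K\det T$ on $E$
amounts to $\sigma$ being bounded and uniformly elliptic. The change of
variables in (ii) replaces $\sigma$ by
\begin{equation}\label{eq:push}
Z_*\sigma=\frac{DZ\,\sigma\,DZ\tp}{\det DZ}\circ Z^{-1}.
\end{equation}
If $\sigma=\gamma I+hJ$, then \eqref{eq:conjugate} becomes
$\dbar v=i(\gamma+ih)\dbar u$. This corresponds to $\mu=0$ and
$\nu=(1-\gamma-ih)/(1+\gamma+ih)$.
\end{enumerate}
\end{remark}

Gauge transformations will be removed by means of the following form of unique
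continuation.

\begin{proposition}\label{prop:ucp}
If $f$ is quasiregular in $\Omega$, continuous on $\Omega\cup\Gamma$, and
constant on $\Gamma$, then $f$ is constant.
\end{proposition}
\begin{proof}
Write $f=m\circ\psi$, where $\psi$ is a homeomorphism of $\C$ and $m$ is
holomorphic in the Jordan domain $\psi(\Omega)$. By Carath\'eodory's theorem,
a Riemann map turns $m$ into a holomorphic function on the disc with constant
boundary values on an arc. Such a function is constant by Schwarz reflection.
\end{proof}

\subsection{Solutions in the whole plane}

The next statement is the classical similarity principle \cite{Bojarski}. We
include the argument because the linear dependence on $q$ in the estimate is
needed.

\begin{proposition}\label{prop:similarity}
Let $Q$ be compact, let $p>2$ satisfy $\kappa\norm{\mathsf{S}}_{L^p}<1$, and
let $0\le q\in L^p(Q)$. Suppose that $M\in W^{1,2}_\loc(V)$ satisfies
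\begin{equation*}
\abs{\dbar M}\le\kappa\mathbf{1}_Q\abs{\partial M}+q\abs{M}
\end{equation*}
in an open set $V$. Then $M=e^{\mathsf{C}\omega}\,(m\circ\psi)$, where $\psi$
is a principal solution for a coefficient bounded by $\kappa\mathbf{1}_Q$, the
function $m$ is holomorphic in $\psi(V)$, and $\omega\in L^p(Q)$ satisfies
$\norm{\omega}_{L^p}\le(1-\kappa\norm{\mathsf{S}}_{L^p})^{-1}\norm{q}_{L^p}$.
\end{proposition}
\begin{proof}
We can write $\dbar M=\tilde\mu\,\partial M+\tilde qM$ with measurable
$\abs{\tilde\mu}\le\kappa\mathbf{1}_Q$ and $\abs{\tilde q}\le q$, both
extended by zero outside $V$. Put
$\omega=(I-\tilde\mu\mathsf{S})^{-1}\tilde q$. Then
$F=e^{-\mathsf{C}\omega}M$ lies in $W^{1,2}_\loc(V)$ and solves
$\dbar F=\tilde\mu\,\partial F$. Hence it is a holomorphic function of the
principal solution.
\end{proof}

In particular, solutions of elliptic systems are continuous.

\begin{proposition}\label{prop:entire}
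Consider an elliptic system in $\C$ whose coefficients are supported in a
compact set $Q$. For any $c_0,c_1\in\C$ there is a unique solution with
$M(z)=c_0+c_1z+O(1/z)$ at infinity. If $(c_0,c_1)\ne(0,0)$, then $M$ has at
most one zero, and it has none if $c_1=0$.
\end{proposition}
\begin{proof}
Apply Proposition~\ref{prop:similarity} to such a solution. The entire
function $m$ is $O(\abs{z})$, so it is a polynomial of degree at most one, and
it is the constant $c_0$ if $c_1=0$. This proves uniqueness and the claim on
zeros.

The ansatz $M=c_0+c_1z+\mathsf{C}\omega$ leads to an equation in $L^p(Q)$ for
the real-linear operator
\begin{equation}\label{eq:fredholm}
\omega\mapsto\bigl(\omega-\mu\,\mathsf{S}\omega-\nu\,\ol{\mathsf{S}\omega}\bigr)
-\bigl(A\,\mathsf{C}\omega+B\,\ol{\mathsf{C}\omega}\bigr).
\end{equation}
For $p>2$ close to $2$, the first part is invertible and the second is
compact. The operator is injective by the uniqueness just shown, so it is
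invertible.
\end{proof}

\subsection{Reduction to a half-disc}\label{sec:halfdisc}

A bi-Lipschitz embedding of the circle in the plane extends to a bi-Lipschitz
homeomorphism of the plane \cite{Tukia}. By Remark~\ref{rem:system}.(ii) we
may therefore assume, in all proofs until the end of Section~\ref{sec:main},
that
\begin{equation*}
\Omega=\{z\in\HH:\abs{z}<\tfrac12\},\qquad
\Gamma=\{z\in\HH:\abs{z}=\tfrac12\}.
\end{equation*}
Put $Q=\{\abs{z}\le\frac12\}$ and $W=\HH\setminus Q$, and note that $i\in W$.

A function is called \emph{symmetric} if $f(\bar z)=\ol{f(z)}$. We extend the
four coefficients of a system by zero to $W$, and then symmetrically to $\C$.
The extended system is invariant under $f(z)\mapsto\ol{f(\bar z)}$. A solution
in $W^{1,2}(\Omega)$ is real on $\partial\Omega\setminus\Gamma$ precisely when
it extends to a symmetric solution in the interior of $Q$.

We also need \emph{isothermal coordinates}, as in \cite{Sylvester,ALP}. Let
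$\sigma$ be the matrix in \eqref{eq:conjugate}, which equals $I$ on $W$. For
an orientation preserving map $Z$, the condition that
$DZ(\sigma+\sigma\tp)DZ\tp$ be scalar is a Beltrami equation in $\HH$. Extend
its coefficient symmetrically. By uniqueness the principal solution is
symmetric, and it maps $\HH$ onto itself. Composing with a real affine map, we
obtain a symmetric quasiconformal homeomorphism $Z$ of $\C$ such that
\begin{equation}\label{eq:Z}
Z(\HH)=\HH,\qquad Z(i)=i,\qquad Z\text{ is conformal outside }Q.
\end{equation}
By Remark~\ref{rem:system}, $f$ solves the extended system if and only if
$h=f\circ Z^{-1}$ solves an equation
\begin{equation}\label{eq:normal}
\dbar h=\nu'\,\ol{\partial h}+A'h+B'\bar h .
\end{equation}
Here $\abs{\nu'}\le\kappa'<1$ and $A',B'\in L^p$ for some $p>2$. The three
coefficients are supported in $Z(Q)$, which does not contain $\pm i$.

\section{Determining the system from local data}\label{sec:main}

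We first construct the analogues of \eqref{eq:phase} for a single system, then
find their behaviour for large $k$, and finally compare two systems.

\subsection{Exponential solutions}

\begin{proposition}\label{prop:cgo}
For all $k,\lambda\in\C$ there is a unique symmetric solution $f_{k,\lambda}$
of the extended system in $\C\setminus\{\pm i\}$ such that
\begin{equation}\label{eq:normalization}
f_{k,\lambda}(z)=O(\abs{z})\ \text{ as }z\to\infty,\qquad
e^{-k/(z-i)}f_{k,\lambda}(z)\to\lambda\ \text{ as }z\to i.
\end{equation}
It has the following properties.
\begin{enumerate}[(i)]
\item If $\lambda\ne0$, then $f_{k,\lambda}$ has no zeros outside $\R$.
\item We have $f_{k,\lambda}(z)=\lambda X(z,k)+\bar\lambda\,Y(z,k)$, where $X$
and $Y$ are jointly continuous and smooth in $k$. Moreover, $\abs{Y}<\abs{X}$
for $z\in\HH\setminus\{i\}$.
\item The function
$\tau(k)=\lim_{z\to i}(z-i)^{-1}e^{-k/(z-i)}Y(z,k)$ is smooth, and
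\begin{equation}\label{eq:dbark}
\partial_{\bar k}X=\bar\tau\,Y,\qquad \partial_kY=\tau X .
\end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}
Write $f=e^{p_k}M$ with $p_k$ from \eqref{eq:phase}, and put
$e_k=\exp(\ol{p_k}-p_k)$. The equation for $M$ is an elliptic system with the
coefficients
\begin{equation*}
\mu,\qquad \nu e_k,\qquad A+\mu p_k',\qquad (B+\nu\ol{p_k'})e_k .
\end{equation*}
These are symmetric and supported in $Q$, and they depend smoothly on $k$ in
$L^\infty(Q)$. If $f$ is symmetric and satisfies \eqref{eq:normalization},
then $M$ has removable singularities at $\pm i$, and it is a solution from
Proposition~\ref{prop:entire} with real $c_0$ and $c_1$. Conversely, real
$c_0$ and $c_1$ give a symmetric $M$ by uniqueness, and then $f$ satisfies
\eqref{eq:normalization} with $\lambda=e^{\bar k/(2i)}M(i)$.

A non-trivial $M$ of this kind has at most one zero, and by symmetry that zero
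is real. In particular $M(i)\ne0$, so the real-linear map
$(c_0,c_1)\mapsto\lambda$ is a bijection from $\R^2$ to $\C$. This proves
existence, uniqueness, and (i).

The solution is real-linear in $\lambda$, which defines $X$ and $Y$. The
inverse of \eqref{eq:fredholm} depends smoothly on $k$. Hence, for fixed
$\lambda$,
\begin{equation}\label{eq:smooth}
f_{k,\lambda}=e^{p_k}\bigl(c_0(k)+c_1(k)z+\mathsf{C}\omega(k)\bigr)
\end{equation}
with $c_0$, $c_1$, and $\omega\in L^p(Q)$ smooth in $k$. The functions
$\tilde X=e^{-k/(z-i)}X$ and $\tilde Y=e^{-k/(z-i)}Y$ are thus continuous on
$\HH\times\C$. Near $z=i$ they are smooth in both variables and holomorphic in
$z$, with $\tilde X(i,k)=1$ and $\tilde Y(i,k)=0$. By (i) we have
$\abs{\tilde X}\ne\abs{\tilde Y}$ throughout the connected set $\HH$, and (ii)
follows.

For (iii), write $k=k_1+ik_2$ and consider
\begin{equation*}
F=\tfrac12\bigl(\partial_{k_1}f_{k,\lambda}+\partial_{k_2}f_{k,i\lambda}\bigr)
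=\lambda\,\partial_{\bar k}X+\bar\lambda\,\partial_kY .
\end{equation*}
By \eqref{eq:smooth}, $F$ is a symmetric solution that is $O(\abs{z})$ at
infinity. As $z\to i$,
\begin{equation*}
e^{-k/(z-i)}F=\lambda\,\partial_{\bar k}\tilde X
+\bar\lambda\Bigl(\partial_k\tilde Y+\frac{\tilde Y}{z-i}\Bigr)
\to\bar\lambda\tau .
\end{equation*}
Uniqueness gives $F=f_{k,\bar\lambda\tau}=\bar\lambda\tau X+\lambda\bar\tau Y$
for every $\lambda$, which is \eqref{eq:dbark}.
\end{proof}

\subsection{The high frequency limit}

When the phase of a solution of \eqref{eq:normal} oscillates rapidly, the term
containing $\nu'$ averages out. The next proposition makes this precise. It
takes the place of the Neumann series analysis in \cite{AP}.

\begin{proposition}\label{prop:osc}
Let $h_n$ be zero-free solutions of \eqref{eq:normal} in a bounded open set
$V$, and let $t_n\to\infty$. If $Dh_n/(t_nh_n)$ is bounded in $L^2(V)$, then
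\begin{equation*}
\frac{\dbar h_n}{t_nh_n}\rightharpoonup0\qquad\text{and}\qquad
\frac{\ol{\partial h_n}}{t_nh_n}\rightharpoonup0
\qquad\text{weakly in }L^2(V).
\end{equation*}
\end{proposition}
\begin{proof}
Put
\begin{equation*}
\varepsilon_n=\frac{\ol{h_n}}{h_n},\qquad
\alpha_n=\frac{\ol{\partial h_n}}{t_n\ol{h_n}},\qquad
\beta_n=\frac{\dbar h_n}{t_nh_n}.
\end{equation*}
Then $\abs{\varepsilon_n}=1$, and the claim is that $\beta_n$ and
$\varepsilon_n\alpha_n$ tend weakly to zero. The equation and the chain rule
give, for every integer $j\ge1$,
\begin{equation}\label{eq:two}
\beta_n=\nu'\varepsilon_n\alpha_n+\frac{A'+B'\varepsilon_n}{t_n},\qquad
\varepsilon_n^j(\alpha_n-\beta_n)=\frac{\dbar(\varepsilon_n^j)}{jt_n}.
\end{equation}
Any subsequence has a further subsequence along which
$\varepsilon_n^j\alpha_n\rightharpoonup w_j$ for all $j\ge1$, and the norms
$\norm{w_j}_{L^2}$ are bounded independently of $j$. The last expression in
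\eqref{eq:two} tends to zero as a distribution, so
$\varepsilon_n^j\beta_n\rightharpoonup w_j$ as well. Multiplying the first
identity by $\varepsilon_n^j$ now gives $w_j=\nu'w_{j+1}$. Consequently
$\norm{w_1}_{L^2}\le(\kappa')^j\norm{w_{j+1}}_{L^2}$ for all $j$, and $w_1=0$.
Finally, $\beta_n\rightharpoonup\nu'w_1=0$.
\end{proof}

With $Z$ from \eqref{eq:Z} and $c=Z'(i)$, define
\begin{equation}\label{eq:P}
P(z,k)=p_{ck}(Z(z))+\ell(k),
\end{equation}
where the real-linear function $\ell$ is chosen so that
$P(z,k)-k/(z-i)\to0$ as $z\to i$. For $\lambda\neq0$ the function
\begin{equation*}
N_{k,\lambda}(z)=\lambda^{-1}e^{-P(z,k)}f_{k,\lambda}(z)
\end{equation*}
is continuous and zero-free in $\HH$, with $N_{k,\lambda}(i)=1$. We denote by
$\log N_{k,\lambda}$ its continuous logarithm that vanishes at $i$. It depends
continuously on $k$.

\begin{proposition}\label{prop:asymp}
The exponential solutions have the following properties.
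\begin{enumerate}[(i)]
\item For each $z\in\HH$ we have $\log N_{k,\lambda}(z)=o(\abs{k})$ as
$k\to\infty$, uniformly in $\lambda\ne0$.
\item For a.e.\ $z\in\HH$, the jets at $z$ of the solutions $f_{n,1}$ and
$f_{n,i}$, $n=0,1,2,\dots$, span $\Jet(z)$.
\end{enumerate}
\end{proposition}
\begin{proof}[Proof of (i)]
Take any $k_n\to\infty$ and $\lambda_n\ne0$. It suffices to prove the claim
along a subsequence. Put $t_n=\abs{ck_n}$, and assume that
$ck_n/t_n\to\hat k$. Write
\begin{equation*}
h_n=f_{k_n,\lambda_n}\circ Z^{-1}=e^{p_{ck_n}}M_n,
\qquad\text{so that}\qquad
N_{k_n,\lambda_n}(z)=\frac{M_n(Z(z))}{M_n(i)} .
\end{equation*}
The function $M_n$ belongs to $W^{1,2}_\loc(\C)$, grows at most linearly, and
has no zeros outside $\R$. By \eqref{eq:normal}, it satisfies the hypothesis
of Proposition~\ref{prop:similarity} with the compact set $Z(Q)$, the constant
$\kappa'$, and
\begin{equation*}
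q=\abs{p_{ck_n}'}\mathbf{1}_{Z(Q)}+\abs{A'}+\abs{B'},
\end{equation*}
for a fixed $p>2$ close to $2$. Therefore
$M_n=e^{\mathsf{C}\omega_n}(m_n\circ\psi_n)$, where $\omega_n/t_n$ is bounded
in $L^p(Z(Q))$ and $m_n$ is a polynomial of degree at most one.

The factor $m_n\circ\psi_n$ stays under control. Indeed,
\begin{equation*}
R_n=\frac{m_n\circ\psi_n}{m_n(\psi_n(i))}=1+d_n\bigl(\psi_n-\psi_n(i)\bigr),
\end{equation*}
where either $d_n=0$, or $d_n=(\psi_n(i)-\psi_n(x_n))^{-1}$ with $x_n\in\R$
the zero of $M_n$. Along a subsequence, $\psi_n$ converges uniformly to a
homeomorphism, and either $d_n=0$ for all $n$ or $x_n$ converges in
$\R\cup\{\infty\}$. Then $d_n$ converges. Hence $R_n$ is bounded in
$W^{1,2}_\loc$ and converges locally uniformly to a function without zeros
outside $\R$.

It follows that Proposition~\ref{prop:osc} applies in each open $V$ with
compact closure in $\C\setminus(\R\cup\{\pm i\})$. Since
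\begin{equation*}
\frac{\dbar h_n}{t_nh_n}=\frac{\omega_n}{t_n}+\frac{\dbar R_n}{t_nR_n},
\end{equation*}
we get $\omega_n/t_n\rightharpoonup0$ in $L^2(V)$. These sets exhaust $\C$ up
to a null set, so $\omega_n/t_n\rightharpoonup0$ in $L^p(Z(Q))$. Point
evaluation of $\mathsf{C}\omega$ is a bounded functional on this space. With
$\zeta=Z(z)$ we conclude that
\begin{equation*}
\log N_{k_n,\lambda_n}(z)
=\mathsf{C}\omega_n(\zeta)-\mathsf{C}\omega_n(i)+\log R_n(\zeta)=o(t_n),
\end{equation*}
where $\log R_n$ is the branch in $\HH$ that vanishes at $i$.
\end{proof}
\begin{proof}[Proof of (ii)]
Run the preceding argument with $k_n=n$ and $\lambda_n=1$. Since also
$\mathsf{S}\omega_n/t_n\rightharpoonup0$, it gives along a subsequence
\begin{equation}\label{eq:weak}
\frac{\partial h_n}{t_nh_n}\rightharpoonup p_{\hat k}',\qquad
\frac{\ol{\partial h_n}}{t_nh_n}\rightharpoonup0
\qquad\text{in each }L^2(V).
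\end{equation}
At almost every point, $Z$ identifies $\Jet(z)$ with the jets permitted by
\eqref{eq:normal}, and these are parametrized by $(h,\partial h)\in\C^2$.

Suppose that (ii) fails. The orthogonal projection onto the span of countably
many measurable vector fields is measurable. Hence there are a set
$S\subset V\subset\HH$ of positive measure and a measurable unit vector field
$(\xi_0,\xi_1):S\to\C^2$ such that
\begin{equation*}
\re(\xi_0h+\xi_1\partial h)=0\quad\text{a.e.\ on }S
\end{equation*}
for every $h=f\circ Z^{-1}$ with $f$ in the family. Insert $h_n$, divide by
$t_nh_n$, and use \eqref{eq:weak}. This gives $\xi_1p_{\hat k}'=0$, so
$\xi_1=0$ a.e.\ on $S$. The values of $f_{0,1}$ and $f_{0,i}$ are linearly
independent over $\R$ by Proposition~\ref{prop:cgo}.(i). Hence $\xi_0=0$ too,
which is a contradiction.
\end{proof}

\subsection{The uniqueness theorem}

We can now state the main result, for $\Omega$ and $\Gamma$ as in
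Section~\ref{sec:model}.

\begin{theorem}\label{thm:main}
Let $\Sys_1$ and $\Sys_2$ be elliptic systems in $\Omega$ with
$\Cau(\Sys_1)=\Cau(\Sys_2)$. Then there exist
\begin{enumerate}[(i)]
\item a homeomorphism $\Phi$ of $\ol\Omega$, quasiconformal in $\Omega$, with
$\Phi=\id$ on $\Gamma$,
\item a continuous map $G:\Omega\cup\Gamma\to\mathrm{GL}_2(\R)$, of class
$W^{1,2}_\loc(\Omega)$, with $G=I$ on $\Gamma$,
\end{enumerate}
such that $f$ solves $\Sys_1$ in an open set $V\subseteq\Omega$ if and only if
$(Gf)\circ\Phi^{-1}$ solves $\Sys_2$ in $\Phi(V)$.
\end{theorem}
\begin{proof}
We use the setting of Section~\ref{sec:halfdisc}. An index $j\in\{1,2\}$ marks
the objects that belong to $\Sys_j$.

\emph{Step 1: The exponential solutions agree in $W$.}
By assumption, $\Sys_2$ has a solution in $W^{1,2}(\Omega)$ that is real on
$\partial\Omega\setminus\Gamma$ and has the same trace on $\Gamma$ as
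$f^1_{k,\lambda}$. Reflect it, and continue it by $f^1_{k,\lambda}$ outside
$Q$. The traces on $\partial Q$ match, so we obtain a symmetric solution of
the extended system $\Sys_2$ satisfying \eqref{eq:normalization}. Therefore
\begin{equation}\label{eq:agree}
f^1_{k,\lambda}=f^2_{k,\lambda}\ \text{ in }W\setminus\{i\},\qquad
\tau_1=\tau_2=\tau .
\end{equation}

\emph{Step 2: Normalized logarithms.}
Fix $\eta\in\{1,i\}$ and omit the index $j$. For $z\in\HH\setminus\{i\}$ the
map $\lambda\mapsto f_{0,\lambda}(z)$ is invertible. Hence there is a unique
$\theta(z)\ne0$, continuous in $z$, such that
\begin{equation}\label{eq:theta}
\re\bigl(\ol{\theta(z)}f_{0,\lambda}(z)\bigr)=\re(\lambda\eta)
\quad\text{for all }\lambda.
\end{equation}
The function $U=\bar\theta X+\theta\,\ol Y$ satisfies
\begin{equation}\label{eq:U}
\re\bigl(\ol{\theta(z)}f_{k,\lambda}(z)\bigr)=\re\bigl(\lambda U(z,k)\bigr)
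\quad\text{for all }\lambda.
\end{equation}
Thus $U(z,0)=\eta$. By Proposition~\ref{prop:cgo}, $U$ has no zeros and
$\partial_{\bar k}U=\bar\tau\,\ol U$. We can therefore write
$U=\eta e^{\delta}$, with $\delta$ jointly continuous, smooth in $k$, and
\begin{equation}\label{eq:delta}
\delta(z,0)=0,\qquad
\partial_{\bar k}\delta=\bar\tau\,\bar\eta^{2}e^{-2i\im\delta}.
\end{equation}

For fixed $z$, the function $\delta(z,\cdot)$ differs by a constant from
\begin{equation*}
P+\log N_{k,1}-\Log\Bigl(1+\frac YX\Bigr)
+\Log\Bigl(1+\frac{\theta\,\ol Y}{\bar\theta X}\Bigr),
\end{equation*}
where $\Log$ is the principal branch. Indeed, this expression is continuous in
$k$ and its exponential is $U/\bar\theta$. Both principal logarithms have
bounded imaginary parts, and their real parts lie between
$\log(1-\abs{Y/X})$ and $\log2$. By Proposition~\ref{prop:asymp}.(i),
\begin{equation*}
1-\Bigl|\frac YX\Bigr|\ge\frac{\abs X-\abs Y}{\abs X+\abs Y}
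=\frac{\min_{\abs\lambda=1}\abs{N_{k,\lambda}}}
{\max_{\abs\lambda=1}\abs{N_{k,\lambda}}}=e^{o(\abs k)}.
\end{equation*}
Consequently
\begin{equation}\label{eq:deltaasymp}
\delta(z,k)=P(z,k)+o(\abs k)\quad\text{as }k\to\infty .
\end{equation}

\emph{Step 3: The isothermal coordinates agree in $W$.}
By \eqref{eq:agree} we have $\delta_1=\delta_2$ for $z\in W\setminus\{i\}$.
Since $P_j$ is real-linear in $k$, it follows from \eqref{eq:deltaasymp} that
$P_1=P_2$ there. Letting $z\to\infty$ in \eqref{eq:P} gives $\ell_1=\ell_2$.
Comparing the coefficients of $k$ then gives
\begin{equation*}
Z_2-i=r\,(Z_1-i)\quad\text{in }W,\qquad r=Z_2'(i)/Z_1'(i).
\end{equation*}
Both $Z_1$ and $Z_2$ are real and non-constant on $(\frac12,\infty)$. This
forces first $r\in\R$ and then $r=1$. Hence $\Phi=Z_2^{-1}\circ Z_1$ is the
identity on $\ol W$, and it restricts to a map as in (i). Moreover, the two
systems have the same $c$ and $\ell$ in \eqref{eq:P}.

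\emph{Step 4: Separation of points.}
Let $j,l\in\{1,2\}$ and $z,w\in\HH\setminus\{i\}$. We claim that
\begin{equation}\label{eq:separate}
Z_j(z)\ne Z_l(w)\quad\text{implies}\quad
\delta_j(z,k)\ne\delta_l(w,k)\ \text{ for all }k\ne0 .
\end{equation}
Put $\zeta=Z_j(z)$, $\zeta'=Z_l(w)$, and $g(k)=\delta_j(z,k)-\delta_l(w,k)$.
By \eqref{eq:deltaasymp},
\begin{equation*}
g(k)=(\zeta'-\zeta)\biggl(\frac{ck}{(\zeta-i)(\zeta'-i)}
+\frac{\ol{ck}}{(\zeta+i)(\zeta'+i)}\biggr)+o(\abs k).
\end{equation*}
Points of $\HH$ are closer to $i$ than to $-i$, so the first fraction has
larger modulus than the second. Hence $g$ has winding number one along every
sufficiently large circle centred at $0$.

On the other hand, \eqref{eq:agree} and \eqref{eq:delta} give
$\abs{\partial_{\bar k}g}\le2\abs\tau\abs g$. By
Proposition~\ref{prop:similarity} with $\kappa=0$, on any disc $g$ is the
product of a holomorphic function and the exponential of a continuous
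function. The argument principle shows that $g$ has exactly one zero. Since
$g(0)=0$, this proves \eqref{eq:separate}.

\emph{Step 5: Identification in the interior.}
Fix $k\ne0$. By \eqref{eq:separate} with $j=l=2$, the continuous map
$\delta_2(\cdot,k)$ is injective on $\HH\setminus\{i\}$. Its range is
therefore open, by invariance of domain. Consider the relatively closed set
\begin{equation*}
\{z\in\HH\setminus\{i\}:\delta_1(z,k)=\delta_2(\Phi(z),k)\}.
\end{equation*}
By \eqref{eq:separate} with $j=1$ and $l=2$, this set is the preimage under
$\delta_1(\cdot,k)$ of the range of $\delta_2(\cdot,k)$, so it is open. It
contains $W\setminus\{i\}$, and hence it is all of $\HH\setminus\{i\}$. Thus
$U_1(z,k)=U_2(\Phi(z),k)$ for all $z$ and $k$, and for both choices of $\eta$.

Define the real-linear map $G(z)$, $z\in\HH$, by
\begin{equation*}
G(z)f^1_{0,\lambda}(z)=f^2_{0,\lambda}(\Phi(z))\quad\text{for all }\lambda .
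\end{equation*}
It is invertible, continuous, of class $W^{1,2}_\loc$, and equal to $I$ on
$W\cup\Gamma$. By \eqref{eq:theta} we have
$\re(\ol{\theta_2(\Phi(z))}\,G(z)y)=\re(\ol{\theta_1(z)}\,y)$ for $y\in\C$,
and the two choices of $\eta$ give independent functionals of $y$. Therefore
\eqref{eq:U} yields
\begin{equation}\label{eq:gauge}
f^2_{k,\lambda}\circ\Phi=Gf^1_{k,\lambda}\quad\text{for all }k,\lambda\in\C .
\end{equation}

The transformation $f\mapsto(Gf)\circ\Phi^{-1}$ and its inverse preserve the
class of continuous $W^{1,2}_\loc$ functions. At a.e.\ $z$, it acts on jets by
an invertible linear map. By \eqref{eq:gauge} and
Proposition~\ref{prop:asymp}.(ii), this map sends a spanning subset of
$\Jet_1(z)$ into $\Jet_2(\Phi(z))$. Both spaces have dimension four, so it
maps one onto the other. This completes the proof.
\end{proof}

\section{Second order equations}\label{sec:second}

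In this section we apply Theorem~\ref{thm:main} to \eqref{eq:div} and
\eqref{eq:nondiv}. In both cases the task is to eliminate the matrix $G$. By
Proposition~\ref{prop:asymp}.(ii) and a bi-Lipschitz change of variables,
every elliptic system in $\Omega$ has a countable family of solutions whose
jets span $\Jet(z)$ for a.e.\ $z$. We call this a \emph{spanning family}. The
outer unit normal of $\Omega$ is denoted by $n$.

\subsection{Non-symmetric conductivities}

A \emph{conductivity} is a function $\sigma\in L^\infty(\Omega;\R^{2\times2})$
such that $\xi\cdot\sigma\xi\ge\epsilon\abs\xi^2$ a.e.\ for all $\xi\in\R^2$,
for some $\epsilon>0$. If $\varphi\in H^{1/2}(\partial\Omega)$ vanishes
outside $\Gamma$, let $u\in W^{1,2}(\Omega)$ be the solution of
\eqref{eq:div} with trace $\varphi$. The \emph{local Dirichlet-to-Neumann map}
is defined in the weak sense by
$\Lambda^\Gamma_\sigma\varphi=(n\cdot\sigma\nabla u)|_\Gamma$.

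\begin{theorem}\label{thm:div}
Let $\sigma_1$ and $\sigma_2$ be conductivities with
$\Lambda^\Gamma_{\sigma_1}=\Lambda^\Gamma_{\sigma_2}$. Then
$\sigma_2=\Phi_*\sigma_1$ for a homeomorphism $\Phi$ of $\ol\Omega$ that is
quasiconformal in $\Omega$ and equals the identity on $\Gamma$.
\end{theorem}
\begin{proof}
Since $\Omega$ is simply connected, $u\in W^{1,2}(\Omega)$ solves
\eqref{eq:div} if and only if it has a conjugate $v\in W^{1,2}(\Omega)$
satisfying \eqref{eq:conjugate}. By Remark~\ref{rem:system}, the functions
$f=i(u+iv)$ are the solutions of an elliptic system with $A=B=0$. Here
$\im f=u$, and the tangential derivative of $v$ on $\partial\Omega$ is
$n\cdot\sigma\nabla u$. Thus $\Lambda^\Gamma_\sigma$ determines $v|_\Gamma$ up
to an additive constant, and this constant is arbitrary in any case. The two
systems therefore have the same local data.

Take $\Phi$ and $G$ from Theorem~\ref{thm:main}. Each constant $y\in\C$ solves
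$\Sys_1$, so $(Gy)\circ\Phi^{-1}$ solves $\Sys_2$ and is quasiregular. It
equals $y$ on $\Gamma$, and Proposition~\ref{prop:ucp} gives $G\equiv I$. A
spanning family now shows that $E_2(\Phi(z))=E_1(z)D\Phi(z)^{-1}$ a.e., which
by \eqref{eq:push} is the claim.
\end{proof}

\begin{corollary}\label{cor:hall}
If, in addition, $\sigma_j=\gamma_jI+h_jJ$ with scalar functions $\gamma_j$
and $h_j$, then $\gamma_1=\gamma_2$ and $h_1=h_2$ a.e.
\end{corollary}
\begin{proof}
Taking symmetric parts in $\sigma_2=\Phi_*\sigma_1$ shows that
$D\Phi\,D\Phi\tp$ is scalar. Hence $\Phi-\id$ is holomorphic, and it vanishes
by Proposition~\ref{prop:ucp}.
\end{proof}

\subsection{Operators in non-divergence form}

Assume now that $\partial\Omega$ is of class $C^2$. We consider operators $L$
as in \eqref{eq:nondiv}, where $a\in L^\infty(\Omega;\R^{2\times2})$ is
symmetric and uniformly positive definite, and $b\in L^\infty(\Omega;\R^2)$.
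The local data are
\begin{equation*}
\Cau(L)=\{(u,\partial_nu)|_\Gamma : u\in W^{2,2}(\Omega;\R),\ Lu=0,\
u=0\text{ on }\partial\Omega\setminus\Gamma\}.
\end{equation*}
They do not change if $L$ is multiplied by a positive function. Nor do they
change if $L$ is transported by a smooth diffeomorphism of $\ol\Omega$ that
agrees with the identity to first order on $\Gamma$. Both kinds of ambiguity
must therefore appear in a uniqueness statement.

\begin{theorem}\label{thm:nondiv}
Suppose that $\Cau(L_1)=\Cau(L_2)$. Then there are a measurable function
$\rho>0$ and a homeomorphism $\Phi$ of $\ol\Omega$ such that
\begin{equation}\label{eq:transform}
D\Phi\,a_1D\Phi\tp=\rho\,(a_2\circ\Phi),\qquad
L_1\Phi=\rho\,(b_2\circ\Phi)\qquad\text{a.e.\ in }\Omega .
\end{equation}
The map $\Phi$ is a quasiconformal $C^1$-diffeomorphism of $\Omega$, of class
$W^{2,2}_\loc$. Its derivative extends continuously to $\Omega\cup\Gamma$, and
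on $\Gamma$ we have $\Phi=\id$ and $D\Phi=I$.
\end{theorem}
\begin{proof}
\emph{Step 1: A system for the gradient.}
For real $u$, the equation $Lu=0$ is equivalent to the following equation for
$F=\partial u$:
\begin{equation}\label{eq:gradient}
\dbar F=-\re\biggl(\frac{a_{11}-a_{22}+2ia_{12}}{\tr a}\,\partial F
+\frac{b}{\tr a}\,F\biggr),
\end{equation}
where $b$ is read as a complex number. The modulus of the first fraction is
the difference of the eigenvalues of $a$ divided by their sum, so
\eqref{eq:gradient} is an elliptic system. Any solution has $\dbar F$ real. On
a simply connected domain it is therefore equal to $\partial u$ for a real
solution $u$ of \eqref{eq:nondiv}.

The tangential derivative of $u$ on $\partial\Omega$ is $-2\im(nF)$. On the
arc $\partial\Omega\setminus\Gamma$ the normal has a Lipschitz argument.
Extending this argument, we obtain a Lipschitz function $\tilde n$ on
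$\ol\Omega$ with $\abs{\tilde n}=1$ that equals $n$ on the arc. Then
$f=\tilde nF$ solves an elliptic system, and $\im f=0$ on the arc exactly when
$u$ is constant there. This constant can be subtracted from $u$. Since
$(u,\partial_nu)|_\Gamma$ determines $\nabla u|_\Gamma$, the systems obtained
from $L_1$ and $L_2$ have the same local data.

We apply Theorem~\ref{thm:main} and express its conclusion in terms of
gradients. There are a map $\Phi$ as in that theorem and a continuous
$T:\Omega\cup\Gamma\to\mathrm{GL}_2(\R)$, of class $W^{1,2}_\loc(\Omega)$ and
with $T=I$ on $\Gamma$, such that each solution of $L_1u=0$ in $\Omega$
corresponds to a solution of $L_2v=0$ with
\begin{equation}\label{eq:T}
(\nabla v)\circ\Phi=T\nabla u .
\end{equation}
Put $R=D\Phi\tp T$, so that $\nabla(v\circ\Phi)=R\nabla u$. We shall prove
that $R=I$.

\emph{Step 2: The algebraic form of $R$.}
Differentiate \eqref{eq:T} and multiply by $D\Phi\tp$ from the left. This
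gives
\begin{equation*}
D\Phi\tp\,(D^2v\circ\Phi)\,D\Phi=R\,D^2u+\Xi\,\nabla u\quad\text{a.e.},
\end{equation*}
where the linear map $\Xi(z):\R^2\to\R^{2\times2}$ is independent of $u$. The
left-hand side is symmetric. For a spanning family of \eqref{eq:gradient}, the
pairs $(\nabla u,D^2u)$ span at a.e.\ point the hyperplane
\begin{equation}\label{eq:hyperplane}
\{(\xi,H): H=H\tp,\ \tr(a_1H)+b_1\cdot\xi=0\}.
\end{equation}
Taking $\xi=0$, we find that $RH$ is symmetric, that is $\tr(JRH)=0$, for all
symmetric $H$ with $\tr(a_1H)=0$. Hence the symmetric part of $JR$ is a
multiple of $a_1$, and
\begin{equation*}
R-I=sI+tJa_1
\end{equation*}
for real functions $s$ and $t$. Since $\det(sI+tJa_1)=s^2+t^2\det a_1$, there
is a constant $K$ such that
\begin{equation}\label{eq:Rqc}
\abs{R-I}^2\le K\det(R-I)\quad\text{a.e.\ in }\Omega .
\end{equation}

\emph{Step 3: Unique continuation.}
Extend the coefficients of \eqref{eq:gradient} for $L_1$ by zero to $\C$, and
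apply Proposition~\ref{prop:entire} with $c_1=0$. We obtain a pair
$\mathbf u=(u^1,u^2)\in C^1(\C;\R^2)$ whose components solve $L_1u=0$ in
$\Omega$, with $D\mathbf u\to I$ at infinity. No non-trivial real combination
of their gradients has a zero, so $\det D\mathbf u>0$ everywhere.

Let $\mathbf v=(v^1,v^2)$ correspond to $\mathbf u$ through \eqref{eq:T}. Its
derivative is continuous on $\Omega\cup\Gamma$ and equals $D\mathbf u$ on
$\Gamma$. After adding constants, $\mathbf v=\mathbf u$ on $\Gamma$. The map
$\mathbf w=\mathbf v\circ\Phi-\mathbf u$ is then continuous on
$\Omega\cup\Gamma$, vanishes on $\Gamma$, lies in $W^{1,2}_\loc(\Omega)$, and
satisfies
\begin{equation*}
D\mathbf w=D\mathbf u\,(R-I)\tp .
\end{equation*}
On $\ol\Omega$ the matrix $D\mathbf u$ is bounded and its determinant has a
positive lower bound. By \eqref{eq:Rqc}, $\mathbf w$ is quasiregular.
Proposition~\ref{prop:ucp} gives $\mathbf w=0$, and hence $R=I$.

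\emph{Step 4: The transformation rule.}
We now have $D\Phi=(T\tp)^{-1}$, which gives the stated regularity and
boundary values of $\Phi$. Corresponding solutions satisfy $u=v\circ\Phi$ up
to a constant, so by the chain rule
\begin{equation*}
0=L_1u=\tr\bigl(D\Phi\,a_1D\Phi\tp\,(D^2v\circ\Phi)\bigr)
+L_1\Phi\cdot(\nabla v\circ\Phi).
\end{equation*}
At a.e.\ $z$, the pair $(\nabla v,D^2v)$ at $\Phi(z)$ is related to
$(\nabla u,D^2u)$ at $z$ by an invertible linear map. In view of
\eqref{eq:hyperplane}, the pairs $(\nabla v,D^2v)$ that come from the spanning
family span a hyperplane. Both the last displayed expression and $L_2$ vanish
on this hyperplane, so they are proportional. This is \eqref{eq:transform},
and $\rho>0$ because $a_1$ and $a_2$ are positive definite.
\end{proof}

In two natural situations the change of variables disappears.

\begin{corollary}\label{cor:nondiv}
Suppose that $\Cau(L_1)=\Cau(L_2)$.
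\begin{enumerate}[(i)]
\item If $b_1=b_2=0$, then $a_1/\tr a_1=a_2/\tr a_2$ a.e.
\item If $a_1=a_2$, then $b_1=b_2$ a.e.
\end{enumerate}
\end{corollary}
\begin{proof}[Proof of (i)]
By \eqref{eq:transform}, each component $\Phi^j$ solves $L_1\Phi^j=0$. Thus
$\partial\Phi^j$ solves \eqref{eq:gradient} with $b=0$ and is quasiregular. It
is constant on $\Gamma$, so Proposition~\ref{prop:ucp} gives $D\Phi\equiv I$.
Hence $\Phi=\id$ and $a_1=\rho a_2$.
\end{proof}
\begin{proof}[Proof of (ii)]
Let $Z$ be a quasiconformal homeomorphism of $\C$ such that $DZ\,a_1DZ\tp$ is
scalar in $\Omega$. By \eqref{eq:transform}, $Z\circ\Phi$ has the same
property, so the two maps solve the same linear Beltrami equation. Their
difference is quasiregular and vanishes on $\Gamma$. Hence $\Phi=\id$, and
\eqref{eq:transform} gives $\rho=1$ and $b_1=b_2$.
\end{proof}

\begin{remark}[Related to Theorem~\ref{thm:div} and Theorem~\ref{thm:nondiv}]
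\leavevmode
\begin{enumerate}
\item \textbf{Larger measurement sets:} Data on any non-empty open subset of
$\partial\Omega$ contain the data on a short arc.
Corollaries~\ref{cor:hall} and \ref{cor:nondiv} therefore hold for every such
subset, including the full boundary.
\item \textbf{Unknown inaccessible boundary:} Theorem~\ref{thm:div} also
applies to conductivities in two different bounded simply connected Lipschitz
domains that share the arc $\Gamma$ and lie on the same side of it. One first
identifies the domains by a bi-Lipschitz map fixing $\Gamma$, and $\Phi$ then
becomes a map from one domain onto the other.
\item \textbf{Limitations:} The proofs use that the coefficients of
\eqref{eq:div} and \eqref{eq:nondiv} are real, that $\Omega$ is simply
connected, and that $L$ has no zeroth order term. They do not give a stability
estimate.
\end{enumerate}
\end{remark}

\section{Conclusions}

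We proved that Cauchy data on a single boundary arc determine a real elliptic
system with measurable coefficients in a simply connected planar domain, up to
a quasiconformal change of variables and a matrix gauge. The proof needs no
symmetry of the operator. It relies on the fact that a reflection symmetric
solution with at most one zero cannot vanish in the interior.

For non-symmetric conductivities and for operators in non-divergence form, the
matrix gauge is removed by unique continuation, and the equation is determined
up to a change of variables. For isotropic Hall conductivities, for
non-divergence equations without drift, and for a drift accompanying a known
measurable principal part, the change of variables is the identity.

\end{document}
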